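\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\R{\mathbb R}
\def\E{\mathbb E}
\def\G{\mathbb G}
\def\e{\varepsilon}
\def\s{\sigma}
\def\k{\kappa}
\def\dto{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\nm}[2]{\|#1\|_{(#2)}}

\title{Exact conditions and honest confidence intervals\\ for smoothed monotone regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Groeneboom and Jongbloed proved asymptotic normality of the smoothed least squares estimator (SLSE) of a monotone regression function, and consistency of a smoothed bootstrap, for sub-Gaussian errors, a positive slope and bandwidths of specific orders. Assuming only a finite error variance, we give a necessary and sufficient condition for their normal limit, for arbitrary monotone functions and bandwidths. At points of positive slope we also give a necessary and sufficient condition for consistency of the bootstrap, for all pairs of bandwidths, zero included.

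The positive slope cannot be dropped: there is a twice continuously differentiable monotone function for which the coverage of the bootstrap intervals tends to zero along a subsequence. Adding a small linear term to the pilot estimate repairs this, uniformly over smooth monotone functions, and can give shorter intervals where the function is flat.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Suppose that the data $(X_1,Y_1),\dots,(X_n,Y_n)$ follow the model
\begin{align}
\label{model}
Y_i=f_0(X_i)+\e_i,
\end{align}
where $f_0:[0,1]\to\R$ is nondecreasing. We want confidence intervals for $f_0(t)$ at a point $t\in(0,1)$ where $f_0$ is continuous. The $X_i$ are i.i.d., with a density $g$ on $[0,1]$ that has bounded variation, is bounded away from zero and is continuous at $t$. The $\e_i$ are i.i.d., independent of the $X_i$, with mean zero and variance $\s_0^2\in(0,\infty)$. These are our standing assumptions.

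The monotone least squares estimator (LSE) $\hat f_n$ is given at the ordered design points $X_{(i)}$ by the slopes of the greatest convex minorant (GCM) of the cumulative sums of the corresponding responses; see \cite{GJbook}. We extend it to $[0,1]$ in any nondecreasing way that does not enlarge its range. Smoothing $\hat f_n$ with a kernel gives the SLSE.

Groeneboom and Jongbloed \cite{GJ} take a bandwidth $h\sim cn^{-1/5}$ and assume that the errors are sub-Gaussian, that $g$ is continuously differentiable, that $f_0'(t)>0$, and that $f_0''$ is continuous and nonzero at $t$. Their Theorem 1 says that the SLSE is then asymptotically normal. Their Theorem 2 says that this limit is reproduced by resampling residuals around a pilot SLSE with bandwidth $h_0\sim c'n^{-1/9}$. Oversmoothing of the pilot goes back to \cite{HM}. Some smoothing is known to be needed when estimators of this type are bootstrapped \cite{Kos,SBW,SX}; for the smoothed bootstrap of the LSE itself, see \cite{GJ2}.

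The SLSE was studied earlier in \cite{Muk,Mam}. Durot and Lopuha\"a \cite{DL} show that it differs from the ordinary kernel estimator by $O_p(h^{-1}(\log n/n)^{2/3})$, uniformly in $t$. They assume a nearly equispaced design, three moments, and a continuous derivative bounded away from zero. That $n^{-1/3}$ is a critical bandwidth is also known for the estimator that smooths first and isotonizes afterwards \cite{VV,AH}. For the unsmoothed LSE, flat points are treated in \cite{Wri}. Mallick, Sarkar and Kuchibhotla \cite{MSK} allow the regression function to vary with $n$, provided that its rescaled version converges and the limit satisfies a growth condition. Intervals based on the LSE that accommodate unknown flatness are given in \cite{DHZ,CJN,MSK}, and honest multiscale bands in \cite{Dum}.

In Section \ref{sec:slse} we determine exactly when the normal limit of \cite{GJ} holds. The tool is a Brownian approximation that is uniform over monotone functions and needs neither convergence nor growth of the rescaled function. In Section \ref{sec:boot} we determine exactly when the bootstrap is consistent at a point of positive slope. Section \ref{sec:flat} shows that the intervals of \cite{GJ} can fail at a point of zero slope, and gives a modification that is uniformly valid. The proofs are in Section \ref{sec:app}.

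\section{Limit behavior of the smoothed estimator}
\label{sec:slse}
Let $K$ be a symmetric, twice continuously differentiable probability density with support $[-1,1]$, and put $K_h=h^{-1}K(\cdot/h)$. We assume that $K$ is not constant on any subinterval of $[-1,1]$. This holds for the triweight kernel of \cite{GJ} and is used only for the necessity in Theorem \ref{th:normal}. The SLSE is
\begin{align*}
\tilde f_{nh}(x)=K_h*\hat f_n(x)=\int K_h(x-y)\hat f_n(y)\,dy,\qquad x\in[h,1-h].
\end{align*}
We put $K_0*f=f$, so that $h=0$ gives the LSE. Further,
\begin{align*}
B_hf=K_h*f(t)-f(t),\qquad \|K\|^2=\int K(u)^2\,du,\qquad \s^2=\s_0^2\|K\|^2/g(t).
\end{align*}

\begin{theorem}
\label{th:normal}
Let $h=h_n>0$ tend to zero. The following statements are equivalent.
\begin{itemize}
\item[(a)] There are constants $a_n$ such that $\sqrt{nh}\,\{\tilde f_{nh}(t)-a_n\}\dto N(0,\s^2)$.
\item[(b)] $\sqrt{nh}\,\{\tilde f_{nh}(t)-K_h*f_0(t)\}\dto N(0,\s^2)$.
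\item[(c)] $\sqrt{nh}\,\{f_0(t+hv)-f_0(t+hu)\}\to\infty$ whenever $-1<u<v<1$.
\end{itemize}
The sequence in (b) is always tight, and each of its limit distributions has variance at most $\s^2$. If (c) fails, one of them has variance strictly less than $\s^2$.
\end{theorem}

No derivative of $f_0$ is involved. For instance, if $f_0(t+x)-f_0(t)\sim{\rm sign}(x)|x|^p$, then (c) says that $nh^{2p+1}\to\infty$. To evaluate the bias we use the expansion
\begin{align}
\label{taylor}
f_0(t+x)=f_0(t)+f_0'(t)x+\tfrac12f_0''(t)x^2+o(x^2),\qquad x\to0.
\end{align}

\begin{corollary}
\label{cor}
(i) If $f_0'(t)>0$, then (a)--(c) hold if and only if $nh^3\to\infty$.

(ii) Assume (\ref{taylor}) and $h\sim cn^{-1/5}$. If $f_0'(t)>0$, then
\begin{align*}
n^{2/5}\{\tilde f_{nh}(t)-f_0(t)\}\dto N\Bigl(\tfrac12c^2f_0''(t)\int u^2K(u)\,du,\ \s^2/c\Bigr).
\end{align*}
If $f_0'(t)=0$, the left-hand side tends to zero in probability.
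\end{corollary}

Part (ii) contains Theorem 1 of \cite{GJ}. We now describe the approximation behind these results. Let $W$ be standard two-sided Brownian motion and let $\phi:\R\to\R$ be nondecreasing, with primitive $\Phi$. As $M\to\infty$, the right derivative of the GCM of $\Phi+W$ on $[-M,M]$ converges to a function $\hat\phi$ (Lemma \ref{lem:local} below). Put
\begin{align*}
V(u;\phi)=\int_0^u(\hat\phi-\phi),\qquad Z(\phi)=\int K\,(\hat\phi-\phi)=-\int K'(u)V(u;\phi)\,du.
\end{align*}

With a view to the bootstrap, we allow a regression function $f_n$ that depends on $n$, continued as a constant on either side of $[0,1]$. For a scale $s=s_n$, put $\k=\k(s)=\{nsg(t)\}^{1/2}/\s_0$ and
\begin{align*}
\phi_n(u)=\k\{f_n(t+su)-f_n(t)\},\quad \hat\phi_n(u)=\k\{\hat f_n(t+su)-f_n(t)\},\quad V_n(u)=\int_0^u(\hat\phi_n-\phi_n).
\end{align*}
We call $\phi_n$ the \emph{profile} of $f_n$. Write $\nm{F}{A}=\sup_{|u|\le A}|F(u)|$. Let $G$ be the distribution function of $g$ and $\G_n$ the empirical distribution function of the design, and define
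\begin{align*}
\Delta_n(A)=\sup_{|u|\le A}\bigl|(\G_n-G)(t+su)-(\G_n-G)(t)\bigr|\big/\{sg(t)\}.
\end{align*}

\begin{theorem}
\label{th:approx}
Let $s\to0$ and $ns\to\infty$. Let $Y_i=f_n(X_i)+\e_{ni}$, with $f_n$ nondecreasing. Suppose that for each $n$ the $\e_{ni}$ are i.i.d., centered and independent of the design, that their variance tends to $\s_0^2$, and that their squares are uniformly integrable. Let the design be as in Section \ref{sec:intro}, or deterministic without ties, and assume that
\begin{align}
\label{design}
\Delta_n(A)\{1+\nm{\phi_n}{A}\}\stackrel{p}\longrightarrow0\qquad\text{for all }A.
\end{align}
Then the data can be constructed on one probability space with $W$ in such a way that
\begin{align*}
\nm{V_n-V(\cdot\,;\phi_n)}{A}\stackrel{p}\longrightarrow0\qquad\text{for all }A.
\end{align*}
For the i.i.d.\ design, (\ref{design}) holds if $f_n(t+As)-f_n(t-As)\to0$ for all $A$.
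\end{theorem}

Here is an outline of the argument. Discarding the observations outside $[t-Ms,t+Ms]$ changes $\hat\phi_n$ near zero by $O_p(M^{-1/2})$, whatever $f_n$ is. On the remaining window the GCM is a contraction in the supremum norm, so Donsker's theorem suffices to replace the errors by $W$. The random design displaces the profile horizontally, and the effect of this is again small uniformly in the profile.

Theorem \ref{th:normal} thus becomes a statement about $Z(\phi_n)$. Under (c), the GCM approaches $\Phi_n+W$ and $Z(\phi_n)$ approaches $\int K\,dW$. Otherwise the GCM has, with probability bounded away from zero, a linear piece of fixed length. The Gaussian Poincar\'e inequality turns this into a loss of variance.

\section{Consistency of the smoothed bootstrap}
\label{sec:boot}
The procedure of \cite{GJ} starts from the pilot $p_n=\tilde f_{nh_0}$. We continue $p_n$ as a constant on $[0,h_0]$ and on $[1-h_0,1]$. The quadratic continuation of \cite{GJ} may be used instead in Theorems \ref{th:boot} and \ref{th:fail}; see Remark \ref{rem:boundary}. Let $\tilde E_i$ be the residuals $Y_i-p_n(X_i)$ minus their average. The design is kept fixed, and
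\begin{align}
\label{resample}
Y_i^*=p_n(X_i)+E_i^*,
\end{align}
where the $E_i^*$ are drawn with replacement from the $\tilde E_i$. Let $\tilde f_{nh}^*$ be the SLSE of the bootstrap sample and $P^*$ the conditional probability given the data. If $Q^*_\gamma$ is the $\gamma$-quantile of $\tilde f_{nh}^*(t)-p_n(t)$ under $P^*$, the interval of level $1-\alpha$ is
\begin{align}
\label{CI}
I_n=\bigl[\tilde f_{nh}(t)-Q^*_{1-\alpha/2},\ \tilde f_{nh}(t)-Q^*_{\alpha/2}\bigr].
\end{align}
We call the bootstrap \emph{consistent} if
\begin{align}
\label{KS}
\sup_x\bigl|P^*\{\tilde f_{nh}^*(t)-p_n(t)\le x\}-P\{\tilde f_{nh}(t)-f_0(t)\le x\}\bigr|\stackrel{p}\longrightarrow0.
\end{align}

\begin{theorem}
\label{th:boot}
Suppose that $f_0'(t)$ exists and is positive. Let $h\ge0$ and $h_0\ge0$ tend to zero, and put $s=\max(h,n^{-1/3})$. The bootstrap is consistent if and only if
\begin{align}
\label{cond}
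h_0/s\to\infty\qquad\text{and}\qquad\sqrt{ns}\,\{B_h(K_{h_0}*f_0)-B_hf_0\}\to0.
\end{align}
In that case $P\{f_0(t)\in I_n\}\to1-\alpha$. If moreover $n^\epsilon s\le h_0\le n^{-\epsilon}$ for some $\epsilon>0$ and all large $n$, the convergence in (\ref{KS}) is almost sure.

The second condition in (\ref{cond}) follows from the first if $h=O(n^{-1/3})$, or if (\ref{taylor}) holds and $h=O(n^{-1/5})$.
\end{theorem}

So under (\ref{taylor}), on the whole range $0\le h=O(n^{-1/5})$, the bootstrap works precisely when the pilot bandwidth is of larger order than both $h$ and $n^{-1/3}$. This includes the bandwidths for which Theorem \ref{th:normal} rules out the usual normal limit. The choice $h\sim cn^{-1/5}$, $h_0\sim c'n^{-1/9}$ gives Theorem 2 of \cite{GJ}, with its almost sure convergence, for errors that have only two moments.

\section{Confidence intervals at points of small slope}
\label{sec:flat}
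In this section $h\sim cn^{-1/5}$, $h_0\to0$ and $h_0/h\to\infty$. One would like to remove the remaining hypothesis $f_0'(t)>0$, at least at the price of conservative coverage. For the interval (\ref{CI}) this is impossible.

\begin{theorem}
\label{th:fail}
For all such $h$ and $h_0$ there is a nondecreasing $f_0\in C^2[0,1]$ with
\begin{align*}
\liminf_{n\to\infty}P\{f_0(t)\in I_n\}=0.
\end{align*}
\end{theorem}

The reason is that the pilot can be much flatter than $f_0$ on the relevant scale, and the bootstrap then underestimates the variability. We therefore \emph{tilt} the pilot, replacing (\ref{resample}) by
\begin{align}
\label{tilt}
Y_i^*=p_n(X_i)+\delta_n(X_i-t)+E_i^*,
\end{align}
for a bounded sequence $\delta_n>0$. The residuals are unchanged. Let $I_n^\delta$ be the resulting interval (\ref{CI}). Modifying the local shape of the bootstrap model is also the idea behind \cite{CJN}, where the aim is to reproduce the limit law of the LSE at a fixed function.

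Fix $R>0$ and a nondecreasing function $\omega$ with $\omega(0+)=0$. Let $\mathcal F$ be the class of nondecreasing $f:[0,1]\to[-R,R]$ with $|f'(t)|\le R$, $|f''(t)|\le R$ and
\begin{align}
\label{class}
\bigl|f(t+x)-f(t)-f'(t)x-\tfrac12f''(t)x^2\bigr|\le x^2\omega(|x|),\qquad t+x\in[0,1].
\end{align}
There is no lower bound on the slope. Put $d_n=h_0\,\omega(2h_0)+(nh_0^3)^{-1/2}$.

\begin{theorem}
\label{th:honest}
Suppose that either
\begin{align*}
\text{(i)}\ \ \delta_n/h\to\infty,\qquad\text{or}\qquad\text{(ii)}\ \ \delta_n/h\to0\ \text{ and }\ \delta_n/d_n\to\infty.
\end{align*}
Then
\begin{align*}
\lim_{n\to\infty}\ \inf_{f\in\mathcal F}P_f\{f(t)\in I_n^\delta\}=1-\alpha.
\end{align*}
Along any sequence $f_n\in\mathcal F$, the length of $I_n^\delta$ is, in probability, of exact order
\begin{align*}
\min\Bigl\{n^{-2/5},\ n^{-1/3}\bigl(f_n'(t)+\delta_n\bigr)^{1/3}\Bigr\},
\end{align*}
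and the coverage tends to $1-\alpha$ if $f_n'(t)/\min(\delta_n,h)\to\infty$.
\end{theorem}

\begin{remark}
Choice (i) needs no knowledge of $\omega$. It works because, over $\mathcal F$, the centered error of the SLSE is asymptotically no larger in absolute value, in the stochastic order, than its normal limit at points of positive slope. This comes from the Gaussian isoperimetric inequality.

Choice (ii) is available for every $\omega$, by letting $h_0/h$ grow slowly enough. It gives intervals of length $o_p(n^{-2/5})$ at flat points. If $\omega(x)=Cx$, one may take $h_0\asymp n^{-1/7}$ and $\delta_n=n^{-2/7}\log n$. The length at a point of zero slope is then of order $n^{-3/7}(\log n)^{1/3}$.
\end{remark}

\section{Conclusion}
The two theorems of \cite{GJ} have been replaced by equivalences, under a finite variance assumption. The SLSE has its usual normal limit exactly when $f_0$ rises by much more than the noise level on every part of the smoothing window. At points of positive slope, the bootstrap is consistent exactly under (\ref{cond}). Without a positive slope the intervals can fail, and the tilted intervals are uniformly valid.

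All results concern one interior point and errors that are independent of the design. Theorem \ref{th:honest} does not cover tilts of exact order $h$, and we have not studied how to choose $\delta_n$ in finite samples.

\section{Appendix}
\label{sec:app}
Constants $C$ do not depend on $n$, but may depend on $A\ge1$. A sequence of profiles is \emph{steep} on an interval if $\phi_n(v)-\phi_n(u)\to\infty$ for all $u<v$ in that interval. We pass to subsequences whenever a limit has to be identified.

\subsection{Convex minorants}
Let $\phi$ be nondecreasing with primitive $\Phi$, and let $S$ be continuous on a compact interval $J\supset[-M,M]$. Let $m_J$ be the right derivative of the GCM of $H=\Phi+S$ on $J$. With $a,b$ ranging over $J$, we have the familiar formula
\begin{align}
\label{minmax}
m_J(u)=\inf_{b>u}\,\sup_{a\le u}Q(a,b),\qquad Q(a,b)=\frac{H(b)-H(a)}{b-a}.
\end{align}
Let $D_{\phi,S}$ be the GCM of $H$ on $[-M,M]$, minus $\Phi$. The GCM at $u$ is the lowest value at $u$ of a chord, so
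\begin{align}
\label{chord}
D_{\phi,S}(u)=\inf_{-M\le a\le u\le b\le M}\Bigl\{L_S(a,u,b)+\int\Gamma_{ab}(u,v)\,d\phi(v)\Bigr\}.
\end{align}
Here $L_S(a,u,b)$ is the value at $u$ of the chord of $S$ over $[a,b]$, and
\begin{align*}
\Gamma_{ab}(u,v)=(u\wedge v-a)_+(b-u\vee v)_+/(b-a),\qquad\Gamma_{uu}=0.
\end{align*}
In particular $D_{\phi,S}\le S$ and $D_{\phi,0}=0$, and we have Marshall's inequality \cite{Mar},
\begin{align}
\label{marshall}
\nm{D_{\phi,S}-D_{\phi,S'}}{M}\le\nm{S-S'}{M}.
\end{align}
Put $\eta_M(S)=\sup_{u\in J}|S(u)|/(|u|\vee M)$.

\begin{lemma}
\label{lem:local}
For $|u|\le M/2$ we have $|m_J(u)-m_{[-M,M]}(u)|\le8\eta_M(S)$. Consequently,
\begin{align}
\label{local}
\Bigl|\int_0^u(m_J-\phi)-D_{\phi,S}(u)+D_{\phi,S}(0)\Bigr|\le8|u|\,\eta_M(S),\qquad
\Bigl\|\int_0^{\,\cdot}(m_J-\phi)\Bigr\|_{(A)}\le12A\,\eta_{2A}(S),
\end{align}
the latter if $J\supset[-2A,2A]$. If $\phi=0$ on $[-M,M]$, then $\nm{m_J}{M/2}\le12\eta_M(S)$.
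\end{lemma}

\begin{proof}
Write $\eta=\eta_M(S)$. If $a\le-M$ and $b\ge-M/2$, then $|S(b)-S(a)|\le4\eta(b-a)$. Chord slopes of $\Phi$ increase with their endpoints, so $Q(a,b)\le Q(-M,b)+8\eta$. Hence (\ref{minmax}) gives $m_J(u)\le m_{[-M,M]}(u)+8\eta$. Similarly $Q(a,b)\ge Q(a,M)-8\eta$ for $b\ge M$ and $a\le M/2$, which gives the lower bound.

Integration gives the first inequality in (\ref{local}). The second follows on taking $M=2A$, since $\nm{D_{\phi,S}}{M}\le\nm{S}{M}\le M\eta$. If $\phi=0$ on $[-M,M]$, taking $b=M$ or $a=-M$ in (\ref{minmax}) gives $\nm{m_{[-M,M]}}{M/2}\le4\eta$.
\end{proof}

With $J=\R$ we have $\eta_M(W)\to0$ almost surely. Hence $\hat\phi$ exists, and Lemma \ref{lem:local} also holds with $\hat\phi$ in place of $m_J$ and $S=W$.

\begin{lemma}
\label{lem:shift}
Fix $M$ and a continuous function $S$.
\begin{itemize}
\item[(i)] The functions $D_{\phi,S}$, with $\phi$ nondecreasing, are equicontinuous.
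\item[(ii)] For nondecreasing $\tau$, $\nm{D_{\phi\circ\tau,S}-D_{\phi,S}}{M}\to0$ uniformly in $\phi$ as $\nm{\tau-{\rm id}}{M}\to0$.
\item[(iii)] If $\phi_n$ is steep on $(-A,A)$ and $A\le M$, then $\nm{D_{\phi_n,S}-S}{A}\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $S$ is Lipschitz, (\ref{minmax}) shows that $D_{\phi,S}$ is Lipschitz with the same constant. The general case follows by approximation and (\ref{marshall}).

(ii) The function $L_S$ is continuous on the compact set of triples in (\ref{chord}), and equals $S(u)$ if $a=u$ or $b=u$. Let $w$ be its modulus of continuity for the maximum norm. Put $\psi=\phi\circ\tau$, $\delta=\nm{\tau-{\rm id}}{M}$ and $\gamma=\sqrt{M\delta}$. Let $p(y)=\inf\{v\in[-M,M]:\phi(v)\ge y\}$, with $\inf\emptyset=M$, and define $q(y)$ in the same way from $\psi$. Then $|p-q|\le\delta$, and
\begin{align*}
\int\Gamma_{ab}(u,v)\,d\phi(v)=\int\Gamma_{ab}(u,p(y))\,dy,
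\end{align*}
with the same identity for $\psi$ and $q$.

Consider a triple $a\le u\le b$. If $\min(u-a,b-u)<2\gamma$, the expression in braces in (\ref{chord}) is at least $S(u)-w(2\gamma)\ge D_{\psi,S}(u)-w(2\gamma)$. Otherwise, consider $v\mapsto\Gamma_{ab}(u,v)-\Gamma_{a+\gamma,b-\gamma}(u,v)$ on $[a+\gamma,b-\gamma]$. It is affine, because the two kinks at $u$ cancel. Its values at the endpoints are $\gamma(b-u)/(b-a)$ and $\gamma(u-a)/(b-a)$, both at least $\gamma^2/M=\delta$. As $\Gamma_{ab}(u,\cdot)$ is nonnegative and $1$-Lipschitz, we get
\begin{align*}
\Gamma_{a+\gamma,b-\gamma}(u,q(y))\le\Gamma_{ab}(u,p(y))\qquad\text{for all }y.
\end{align*}
Using the triple $(a+\gamma,u,b-\gamma)$ for $\psi$, we obtain the same lower bound $D_{\psi,S}(u)-w(2\gamma)$. Thus $D_{\psi,S}\le D_{\phi,S}+w(2\gamma)$, and the roles of $\phi$ and $\psi$ can be interchanged.

(iii) Fix $|u|<A$ and a small $\gamma$. If $\min(u-a,b-u)\ge\gamma$, then $\Gamma_{ab}(u,v)\ge\gamma/4$ for $|v-u|\le\gamma/2$. So the integral in (\ref{chord}) tends to infinity, uniformly over these triples. The other triples give at least $S(u)-w(\gamma)$. Hence $D_{\phi_n,S}(u)\to S(u)$, and the convergence is uniform by (i).
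\end{proof}

\subsection{Proofs for Section \ref{sec:slse}}
We need a maximal inequality in model (\ref{model}). For an interval $I$, let
\begin{align*}
\Xi_n(I)=\Bigl|\sum_{i\le n}\e_i1\{X_i\in I\}\Bigr|+n|\G_n(I)-G(I)|.
\end{align*}
If $I$ ranges over the subintervals of $I_0$ that share a given endpoint with $I_0$, then
\begin{align}
\label{maximal}
\E\max_{m\le n}\sup_I\Xi_m(I)^2\le CnG(I_0).
\end{align}
For fixed $m$ this is Doob's inequality, applied given the design, after symmetrization in the case of the second term. Since $\sup_I\Xi_m(I)$ is a submartingale in $m$, a second application gives (\ref{maximal}).

\begin{proof}[Proof of Theorem \ref{th:approx}]
For the i.i.d.\ design, (\ref{maximal}) gives $\k\Delta_n(A)=O_p(1)$. This proves the last assertion.

Put $N=nsg(t)$ and $i_0=n\G_n(t)$. Associate with $X_{(i)}$ the cell $((i-i_0-1)/N,(i-i_0)/N]$, and let $J_n$ be the closure of the union of the cells. On cell $i$, let $\tau_n$ equal $(X_{(i)}-t)/s$, and let $S_n$ have slope $\k$ times the error at $X_{(i)}$, where $S_n$ is continuous and $S_n(0)=0$. Put $\psi_n=\phi_n\circ\tau_n$. The slope of the GCM of $\int\psi_n+S_n$ on $J_n$ is then $m_n=\hat\phi_n\circ\tau_n$ inside the cells. Define
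\begin{align*}
U_n(v)=\int_0^v(m_n-\psi_n),\qquad\theta_n(u)=\frac{\G_n(t+su)-\G_n(t)}{sg(t)},
\end{align*}
and define $\bar\theta_n$ like $\theta_n$, with $G$ in place of $\G_n$. By (\ref{design}) and the continuity of $g$ at $t$, both $\theta_n$ and $\tau_n$ tend to the identity locally uniformly, in probability. We work on the event that they are within $1$ of it on a sufficiently large interval.

We first compare $V_n$ with $U_n(\theta_n(u))=\int_0^u(\hat\phi_n-\phi_n)\,d\theta_n$. By (\ref{local}), $\nm{U_n}{A+2}\le C\eta_1(S_n)$. Since $\hat\phi_n(A)\le\int_{A+1}^{A+2}m_n$, and similarly at $-A$,
\begin{align}
\label{supbound}
\nm{\hat\phi_n}{A}\le\nm{\phi_n}{A+3}+C\eta_1(S_n).
\end{align}
The functions $\hat\phi_n$ and $\phi_n$ are monotone, so replacing $d\theta_n$ by $d\bar\theta_n$ changes the integral by at most $4\Delta_n(A)\{\nm{\hat\phi_n}{A}+\nm{\phi_n}{A}\}$. Next, $du/d\bar\theta_n=g(t)/g(t+su)$. This function tends to $1$ uniformly on $[-A,A]$, and its variation there tends to zero, because $g$ has bounded variation and is continuous at $t$. Integration by parts gives, with a nonrandom $o(1)$,
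\begin{align}
\label{transfer}
\nm{V_n-U_n\circ\theta_n}{A}\le C\bigl[\{o(1)+\Delta_n(A)\}\,\eta_1(S_n)+\Delta_n(A)\nm{\phi_n}{A+3}\bigr].
\end{align}

We may take the error at $X_{(i)}$ to be term $i-i_0$ of a two-sided i.i.d.\ sequence independent of the design. Then $S_n$ is the restriction to $J_n$ of a normalized two-sided random walk. By Donsker's theorem for triangular arrays and Skorohod's representation, we may assume that these walks converge to $W$ locally uniformly, almost surely. Doob's inequality on the intervals $[-2^jM,2^jM]$ gives
\begin{align}
\label{eta}
\E\,\eta_M(S_n)^2\le C/M,\qquad M\ge1.
\end{align}
In particular (\ref{transfer}) tends to zero in probability.

Fix $M\ge2A+2$. By (\ref{local}), $U_n$ is within $C\eta_M(S_n)$ of $D_{\psi_n,S_n}-D_{\psi_n,S_n}(0)$ on $[-A-1,A+1]$. Likewise $V(\cdot\,;\phi_n)$ is within $C\eta_M(W)$ of $D_{\phi_n,W}-D_{\phi_n,W}(0)$. By (\ref{marshall}) and Lemma \ref{lem:shift}(ii), $\nm{D_{\psi_n,S_n}-D_{\phi_n,W}}{M}\to0$ in probability. By Lemma \ref{lem:shift}(i), composition with $\theta_n$ has a negligible effect. Now let $n\to\infty$ and then $M\to\infty$, using (\ref{eta}).
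\end{proof}

We use two facts about a Lipschitz function $F$ of a standard normal vector $\xi$; see \cite{BLM}. The Poincar\'e inequality says that ${\rm var}\,F(\xi)\le\E|\nabla F(\xi)|^2$. The isoperimetric inequality says that, if $F$ has Lipschitz constant $L$ and $F(\xi)$ has median zero, then $P\{F(\xi)>z\}\le P\{N(0,L^2)>z\}$ for $z\ge0$.

For $\phi(u)=\mu u$ with $\mu\ge0$, and $\rho\in[0,1]$, put $Z_{\mu,\rho}=\int K(u)\hat\phi(\rho u)\,du$. Thus $Z_{\mu,1}=Z(\phi)$.

\begin{lemma}
\label{lem:gauss}
\begin{itemize}
\item[(i)] We have $\nm{V(\cdot\,;\phi)}{A}\le12A\eta_1(W)$ and $V(\cdot\,;0)=0$. The map $\phi\mapsto V(\cdot\,;\phi)$ is continuous for locally uniform convergence. If $\phi_n$ is steep on $(-A,A)$, then $\nm{V(\cdot\,;\phi_n)-W}{A}\to0$.
\item[(ii)] We have ${\rm var}\,Z(\phi)\le\|K\|^2$. Given $-1<u_0<v_0<1$ and $R>0$, there is an $\epsilon>0$ such that ${\rm var}\,Z(\phi)\le\|K\|^2-\epsilon$ whenever $\phi(v_0)-\phi(u_0)\le R$.
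\item[(iii)] If $\phi$ is odd, then $P\{|Z(\phi)|>z\}\le P\{|N(0,\|K\|^2)|>z\}$ for all $z\ge0$.
\item[(iv)] If $\phi(u)=\mu u$ with $\mu>0$, then $\hat\phi$ is almost surely continuous at zero and $Z_{\mu,\rho}$ has no atoms. For $\mu\ge0$, the variable $Z_{\mu,0}$ is symmetric and distributed as $\mu^{1/3}Z_{1,0}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first two assertions are in Lemma \ref{lem:local}. For the other two, (\ref{local}) reduces the problem to $D_{\phi,W}$ with $M$ fixed. There we use the contraction property of the GCM and Lemma \ref{lem:shift}(iii).

(ii) For integers $M$ and $k$, replace $\Phi+W$ on $[-M,M]$ by its linear interpolant on the grid $\mathbb Z/k$. Let $m^k$ be the slope of the GCM and put $Z^{M,k}=\int K(m^k-\phi)$. Then $Z^{M,k}\to Z(\phi)$ as first $k$ and then $M$ tends to infinity.

The vector of slopes is the projection of $\bar\phi+\sqrt k\,\xi$ on the cone of nondecreasing vectors, where $\bar\phi$ is fixed and $\xi$ is standard normal. This projection is continuous and piecewise linear. Almost everywhere its Jacobian is the matrix that averages over the blocks of constancy (compare \cite{MW}). If $\bar K$ is obtained by averaging $K$ over these blocks, then
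\begin{align}
\label{gradient}
|\nabla Z^{M,k}|^2=\int\bar K^2=\|K\|^2-\int(K-\bar K)^2.
\end{align}
The Poincar\'e inequality and Fatou's lemma give the first bound.

For the second, fix $u_0<u_1<v_1<v_0$. Let $E$ be the event that $W(u)-L_W(u_0,u,v_0)>R$ for all $u\in[u_1,v_1]$. It has positive probability. Since $\int\Gamma_{u_0v_0}(u,v)\,d\phi(v)\le R$, on $E$ the graph of $\Phi+W$ on $[u_1,v_1]$ lies strictly above its chord over $[u_0,v_0]$. The same holds for the interpolant if $k$ is large, and then $[u_1,v_1]$ lies within one block. So the same argument gives the bound with
\begin{align*}
\epsilon=P(E)\min_{y\in\R}\int_{u_1}^{v_1}(K(u)-y)^2\,du>0.
\end{align*}

(iii) Replacing $W(u)$ by $W(-u)$ changes the sign of $Z^{M,k}$, so its median is zero. By (\ref{gradient}) it has Lipschitz constant at most $\|K\|$. Apply the isoperimetric inequality and pass to the limit.

(iv) Here $\hat\phi$ is the slope of the GCM of $W(u)+\mu u^2/2$ on $\R$. The process $\hat\phi(u)-\mu u$ is stationary and has countably many jumps, so it has almost surely no jump at zero. Symmetry and scaling follow from the corresponding properties of $W$.

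Write $W(u)=W_0(u)+\xi\int_0^ue^{-|v|}dv$, where $\xi=\int e^{-|v|}dW(v)$ is standard normal and independent of $W_0$. Fix $u$, and let $a\le u$ be the last point of contact with the GCM. Then $Q(a,b)\ge\hat\phi(u)$ for all $b>u$, and $Q(a,b)\to\infty$ as $b\to\infty$. Increasing $\xi$ raises $Q(a,b)$ by an amount that is bounded away from zero for bounded $b$. By (\ref{minmax}), $\hat\phi(u)$ is strictly increasing in $\xi$. Hence so is $Z_{\mu,\rho}$, which therefore has no atoms given $W_0$.
\end{proof}

\begin{lemma}
\label{lem:limits}
In the setting of Theorem \ref{th:approx}, let $T_n=\k\{\tilde f_{nh}(t)-K_h*f_n(t)\}$.
\begin{itemize}
\item[(i)] If $h=s$, then $T_n-Z(\phi_n)\to0$ in probability. If also $\phi_n$ is steep on $(-1,1)$, then $T_n\dto N(0,\|K\|^2)$.
\item[(ii)] If $h/s\to\rho\in[0,1]$ and $\phi_n(u)\to\mu u$ locally uniformly, then $T_n\dto Z_{\mu,\rho}$ and $\k B_hf_n\to0$.
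\end{itemize}
\end{lemma}

\begin{proof}
In (i), $T_n=-\int K'V_n$, and we apply Theorem \ref{th:approx} and Lemma \ref{lem:gauss}(i). In (ii), the same results show that the convex primitives of $\hat\phi_n$ converge locally uniformly to that of $\hat\phi$, almost surely along subsequences. So the $\hat\phi_n$ are locally uniformly bounded, and $\hat\phi_n(u_n)\to\hat\phi(u)$ whenever $u_n\to u$ and $\hat\phi$ is continuous at $u$. Apply dominated convergence to $T_n=\int K(u)(\hat\phi_n-\phi_n)(uh/s)\,du$, using Lemma \ref{lem:gauss}(iv) if $\rho=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
Along a subsequence on which $nh$ is bounded, (c) fails by continuity of $f_0$ at $t$. Also $\tilde f_{nh}(t)\to f_0(t)$ in probability, by (\ref{supbound}) with $s=n^{-1/2}$. So the sequence in (b) tends to zero, and (a) fails too.

We may therefore assume that $nh\to\infty$, and take $s=h$. The sequence in (b) equals $\s_0g(t)^{-1/2}\{Z(\phi_n)+o_p(1)\}$, which is tight by Lemma \ref{lem:gauss}(i). Condition (c) says that $\phi_n$ is steep on $(-1,1)$. So (c) implies (b), which implies (a).

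The variance is lower semicontinuous under weak convergence and invariant under translation. Thus Lemma \ref{lem:gauss}(ii) bounds the variance of all limit distributions by $\s^2$. If (c) fails, some increment $\phi_n(v_0)-\phi_n(u_0)$ is bounded along a subsequence. Along it, every limit distribution has variance less than $\s^2$, whatever the centering. So (a) fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $f_0'(t)>0$, the quantity in (c) is asymptotic to $\sqrt{nh^3}f_0'(t)(v-u)$. Under (\ref{taylor}), $B_hf_0=\frac12h^2f_0''(t)\int u^2K(u)\,du+o(h^2)$. This proves the statements for a positive slope. If $f_0'(t)=0$, monotonicity forces $f_0''(t)=0$. Then $\phi_n\to0$ at the scale $h$, and Lemma \ref{lem:limits}(ii) applies with $\mu=0$.
\end{proof}

\subsection{Proofs for Sections \ref{sec:boot} and \ref{sec:flat}}

\begin{lemma}
\label{lem:pilot}
In model (\ref{model}), replace $f_0$ by nondecreasing functions $f_n$ that are uniformly bounded and equicontinuous at $t$. Let $h_0\to0$ and put $e_n=p_n-K_{h_0}*f_n$.
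\begin{itemize}
\item[(i)] We have $n^{-1}\sum_i(\tilde E_i-\e_i)^2\to0$ in probability, and $p_n(x_n)-f_n(t)\to0$ in probability whenever $x_n\to t$.
\item[(ii)] If $nh_0\to\infty$, then $\sup_{|x-t|\le h_0}\{|e_n(x)|+h_0|e_n'(x)|\}=O_p((nh_0)^{-1/2})$.
\item[(iii)] If $n^{-1/3}\le h_0\le n^{-\epsilon}$, then (i) holds almost surely, and the supremum in (ii) is almost surely $O((nh_0)^{-1/2}\log^2n)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Order the errors according to the design and put $\gamma=n^{-1/4}$. With probability tending to one, each interval of length $\gamma'\ge\gamma$ in $[0,1]$ has $\G_n$-mass between $\gamma'/C$ and $C\gamma'$. The min-max formula for the LSE then gives
\begin{align}
\label{sandwich}
f_n(x-\gamma)-\zeta_n\le\hat f_n(x)\le f_n(x+\gamma)+\zeta_n,\qquad\zeta_n=\frac C{n\gamma}\max_k\Bigl|\sum_{i\le k}\e_{(i)}\Bigr|=O_p(n^{-1/4}),
\end{align}
for $x\in[\gamma,1-\gamma]$. This proves the second assertion.

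The same formula bounds $\Lambda_n=1+\sup|\hat f_n|$ by a constant plus the largest absolute average of an initial or final stretch of the errors. So $\Lambda_n=O_p(1)$. Put $\gamma'=\gamma+h_0$. On $[\gamma',1-\gamma']$ we have $|p_n(x)-f_n(x)|\le f_n(x+\gamma')-f_n(x-\gamma')+\zeta_n$. By Fubini's theorem, the $\G_n$-integral of the difference on the right is at most $C\gamma'$. Everywhere $|p_n-f_n|\le C\Lambda_n$. Hence
\begin{align}
\label{L2}
\int(p_n-f_n)^2\,d\G_n\le C\Lambda_n(\Lambda_n\gamma'+\zeta_n)\stackrel{p}\longrightarrow0.
\end{align}
Together with the law of large numbers, this proves the first assertion.

(ii) At the scale $s=h_0$ we have $e_n(t+h_0v)=\k^{-1}\int K'(v-u)V_n(u)\,du$. The same formula with $K''$ gives $h_0e_n'$. Finally $\nm{V_n}{2}=O_p(1)$, by (\ref{local}), (\ref{transfer}) and (\ref{eta}).

(iii) Apply (\ref{maximal}) with $n=2^k$ to the intervals $I_0$ that have an endpoint in $\{0,t,1\}$ and $G$-mass $2^{-j}$, $0\le j\le k$, truncated at the boundary of $[0,1]$. The level $k^22^{(k-j)/2}$ is exceeded with probability at most $Ck^{-4}$. By the Borel--Cantelli lemma, almost surely for large $n$,
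\begin{align}
\label{as}
\Xi_n(I)\le C(\log n)^2\{1+nG(I)\}^{1/2}
\end{align}
for all $I$ with an endpoint in $\{0,t,1\}$. It follows that $1+nG(I)\le C\{n\G_n(I)+\log^4n\}$. Hence the bounds on $\G_n$ used in (i) hold, $\Lambda_n=O(\log^4n)$ and $\zeta_n=O(n^{-1/4}\log^2n)$. At the scale $h_0$, both $\eta_1(S_n)$ and $\k\Delta_n(A)$ are $O(\log^2n)$. Insert these bounds in (\ref{sandwich}), (\ref{L2}), (\ref{local}) and (\ref{transfer}).
\end{proof}

Lemma \ref{lem:pilot}(i) and the bound $\k\Delta_n(A)=O_p(1)$ have the following consequence, for any scale with $s\to0$ and $ns\to\infty$. Every subsequence has a further subsequence along which, almost surely, the bootstrap model satisfies the conditions of Theorem \ref{th:approx} given the data. This holds for (\ref{resample}) and for (\ref{tilt}). So Lemma \ref{lem:limits} can be applied conditionally. Bootstrap quantities will carry a star. With $T_n$ as in Lemma \ref{lem:limits}, we write
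\begin{align*}
\k\{\tilde f_{nh}(t)-f_n(t)\}=T_n+\beta_n,\qquad\k\{\tilde f^*_{nh}(t)-p_n(t)\}=T_n^*+\beta_n^*.
\end{align*}
Here $\beta_n=\k B_hf_n$ and $\beta_n^*=\k B_hp_n$, since a linear tilt does not affect $B_h$.

If $f$ satisfies (\ref{class}), differentiating the kernel gives, uniformly for $|x-t|\le h_0$,
\begin{align}
\label{smooth}
(K_{h_0}*f)'(x)=f'(t)+f''(t)(x-t)+O(h_0\omega(2h_0)),\qquad(K_{h_0}*f)''(x)=f''(t)+O(\omega(2h_0)).
\end{align}
Consequently, for $h\le h_0$,
\begin{align}
\label{bias}
B_h(K_{h_0}*f)-B_hf=O(h^2\omega(2h_0)).
\end{align}
If $f$ is merely differentiable at $t$, then $(K_{h_0}*f)'\to f'(t)$ uniformly on $[t-h_0,t+h_0]$.

\begin{proof}[Proof of Theorem \ref{th:boot}]
Along subsequences we may assume that $nh^3$ has a limit in $[0,\infty]$. If the limit is infinite, $\phi_n$ is steep on $\R$. Otherwise $h/s\to\rho$ and $\phi_n(u)\to\mu u$ with $\mu>0$. In both cases Lemmas \ref{lem:gauss} and \ref{lem:limits} show that $T_n$ has a continuous limit distribution function $F$.

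\emph{Suppose that $h_0/s\to\infty$.} Then $nh_0^3\to\infty$. By Lemma \ref{lem:pilot}(ii), $p_n'\to f_0'(t)$ uniformly on $[t-h_0,t+h_0]$, in probability. So $\phi_n^*$ is steep, or tends to $\mu u$, just as $\phi_n$ does, and $T_n^*$ has the conditional limit $F$. The distance in (\ref{KS}) is therefore
\begin{align*}
\sup_x|F(x-\beta_n^*)-F(x-\beta_n)|+o_p(1).
\end{align*}
It tends to zero in probability if and only if $\beta_n^*-\beta_n$ does. Again by Lemma \ref{lem:pilot}(ii),
\begin{align}
\label{betas}
\beta_n^*-\beta_n=\k\{B_h(K_{h_0}*f_0)-B_hf_0\}+O_p\bigl((s/h_0)^{1/2}\bigr).
\end{align}
So consistency is equivalent to the second condition in (\ref{cond}). Since $F$ is continuous, it implies that the coverage tends to $1-\alpha$.

The difference in braces in (\ref{betas}) is always $o(h)$, and it is $o(h^2)$ under (\ref{taylor}), by (\ref{bias}). This proves the last assertion of the theorem.

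If $n^\epsilon s\le h_0\le n^{-\epsilon}$, Lemma \ref{lem:pilot}(iii) makes the above estimates almost sure, at the cost of a harmless factor $\log^2n$. Moreover (\ref{as}) gives $\Delta_n(A)\to0$ and $\Delta_n(A)\nm{\phi_n^*}{A}=O(s\log^2n)$ almost surely. So the bootstrap model satisfies (\ref{design}) almost surely, and (\ref{KS}) holds almost surely.

It remains to prove inconsistency along a subsequence on which $h_0=O(s)$.

\emph{Suppose that $h_0=O(s)$ and $nh^3$ is bounded.} In the proof of Theorem \ref{th:approx}, $\int\psi_n+S_n$ converges locally uniformly to $W(u)+\mu u^2/2$. For any $M'$, with positive probability this limit lies, on $[-M',M']$, strictly above its chord over $[-M'-1,M'+1]$. Hence, for any $M\ge4$, the pilot is constant on $[t-(M+1)s,t+(M+1)s]$ with probability bounded away from zero.

On that event, for large $n$, we have $\beta_n^*=0$ and $|T_n^*|\le12\eta_M(S_n^*)$, by Lemma \ref{lem:local}. By (\ref{eta}), the bootstrap distribution then gives mass at least $3/4$ to $[-CM^{-1/2},CM^{-1/2}]$, where $C$ does not depend on $M$. But $\beta_n\to0$, and $F$ gives this interval mass less than $1/4$ if $M$ is large. So (\ref{KS}) fails.

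\emph{Suppose that $nh^3\to\infty$ and $r_n=h_0/h\to r<\infty$.} By Lemmas \ref{lem:gauss}(i) and \ref{lem:limits}(i), there is a constant $L$ such that $P\{|T_n|>L\}\le1/4$ for large $n$, and $P^*\{|T_n^*|>L\}\le1/4$ with probability tending to one. So it suffices to show that $P\{|\beta_n^*-\beta_n|>2L\}$ does not tend to zero. Up to a nonrandom term, $\beta_n^*-\beta_n$ equals
\begin{align*}
\int(K_{r_n}*K)\,dV_n-\k(h)\{\tilde f_{nh_0}(t)-K_{h_0}*f_0(t)\}.
\end{align*}
Here $V_n\to W$ locally uniformly, by Lemma \ref{lem:gauss}(i).

If $r>0$, the display converges to $\int(K_r*K-K_r)\,dW$, a normal variable with positive variance. If $r=0$, the first term is $O_p(1)$. Put $s_0=\max(h_0,n^{-1/3})$. By the first paragraph of the proof, applied to $h_0$, the second term is $(h/s_0)^{1/2}$ times a variable with a continuous limit distribution along a subsequence, and $h/s_0\to\infty$. In both cases $P\{|\beta_n^*-\beta_n|>2L\}$ stays away from zero, whatever the nonrandom term is.
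\end{proof}

\begin{remark}
\label{rem:boundary}
Let $\bar p_n$ agree with $p_n$ on $[h_0,1-h_0]$ and satisfy $\sup|\bar p_n|\le C\sup|\hat f_n|$, as the quadratic continuation of \cite{GJ} does. Then (\ref{L2}) also holds for $\bar p_n$. Form the bootstrap cumulative sum diagrams from $p_n$ and from $\bar p_n$, with the same errors, and divide both axes by $n$. Both diagrams converge uniformly, in conditional probability, to the convex function $y\mapsto\int_0^yf_0\circ G^{-1}$. Away from the endpoints they differ by a constant.

In Theorems \ref{th:boot} and \ref{th:fail}, $f_0$ is nonconstant on both $(0,t)$ and $(t,1)$. So the limit fails to be affine on some compact subinterval of $(0,G(t))$, and on one of $(G(t),1)$. With conditional probability tending to one, both minorants have a vertex in each of these intervals, and then their slopes agree in between. Thus the two bootstrap LSEs coincide near $t$, and both theorems hold for $\bar p_n$.
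\end{remark}

\begin{proof}[Proof of Theorem \ref{th:fail}]
Put $\ell_n=(h_0/h)^{1/4}$, $s=\ell_n^2h$ and $\lambda_n=h/\ell_n^3$. Then $\ell_n\to\infty$, $ns^3\lambda_n^2\to c^5$ and $\ell_ns=h_0/\ell_n$. For large $n$, let $\chi_n$ be an even $C^1$ function with values in $[0,1]$ and $|\chi_n'|\le2\ell_n/s$, such that
\begin{align*}
\chi_n(x)=1\ \text{ if }\ 2s/\ell_n\le|x|\le\ell_ns,\qquad\chi_n(x)=0\ \text{ unless }\ s/\ell_n<|x|<2\ell_ns.
\end{align*}
Choose $n_1<n_2<\cdots$ with $n_1$ large, so that $\lambda_{n_k}$ decreases and the value of $3h_0$ at $n_{k+1}$ is less than the value of $s/\ell_n$ at $n_k$. Define $f_0(t)=0$ and
\begin{align*}
f_0'(t+x)=\sum_k\lambda_{n_k}\chi_{n_k}(x).
\end{align*}
The terms have disjoint supports. On the support of the term with index $n$, both $|f_0''(t+x)|$ and $f_0'(t+x)/|x|$ are at most $2\ell_n^{-4}$. So $f_0\in C^2[0,1]$.

Let $n$ run through the $n_k$. For $|x|\le3h_0$ we have $0\le f_0'(t+x)\le\lambda_n$. The upper bound is attained where $\chi_n=1$, and the lower bound where $|x|\ge2\ell_ns$. Hence, at the scale $s$, $\phi_n(u)\to\mu u$ for some $\mu>0$. Since $h/s\to0$, Lemma \ref{lem:limits}(ii) gives $T_n+\beta_n\dto Z_{\mu,0}$.

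On the other hand, on $[t-h_0,t+h_0]$ we have
\begin{align*}
(K_{h_0}*f_0)'\le C\lambda_n\ell_ns/h_0=o(\lambda_n),\qquad e_n'=O_p\bigl((nh_0^3)^{-1/2}\bigr)=o_p(\lambda_n).
\end{align*}
So $\phi_n^*\to0$, and Lemma \ref{lem:limits}(ii) shows that $\k Q^*_{\alpha/2}$ and $\k Q^*_{1-\alpha/2}$ tend to zero in probability. As $Z_{\mu,0}$ has no atom at zero, the coverage tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:honest}]
Take any sequence $f_n\in\mathcal F$, and put $\lambda_n=f_n'(t)+\delta_n$ and $s=\max\{h,(n\lambda_n^2)^{-1/3}\}$. Under (i) or (ii) we have $s/h_0\to0$, and $1/\k$ has the order claimed for the length. By (\ref{smooth}) and Lemma \ref{lem:pilot}(ii),
\begin{align}
\label{slope}
p_n'(x)=f_n'(t)+f_n''(t)(x-t)+O_p(d_n),\qquad\text{uniformly for }|x-t|\le h_0.
\end{align}
Along subsequences, one of the following two cases holds.

\emph{Case 1: $\lambda_n/h\to\infty$.} Now $s=h$ for large $n$, and $\k\asymp h^{-2}$. The profile of the tilted pilot is steep on $(-1,1)$. Under (i) this is due to the tilt, because $p_n$ is nondecreasing. Under (ii) it follows from (\ref{slope}), because $f_n'(t)/h\to\infty$ and $d_n=o(h)$. So $T_n^*$ has the conditional limit $N(0,\|K\|^2)$. By (\ref{bias}) and (\ref{betas}), $\beta_n^*-\beta_n\to0$ in probability. The coverage event is therefore of the form
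\begin{align*}
-\|K\|z+o_p(1)\le T_n\le\|K\|z+o_p(1),
\end{align*}
where $z$ is the standard normal $(1-\alpha/2)$-quantile.

If $f_n'(t)/h\to\infty$, then $\phi_n$ is steep on $(-1,1)$ and the coverage tends to $1-\alpha$. Otherwise, along a subsequence, (\ref{class}) gives $\phi_n(u)\to\mu u+\mu'u^2$ locally uniformly on $\R$. The limit is nondecreasing on $\R$, so $\mu'=0$. Then $T_n\dto Z_{\mu,1}$, and by Lemma \ref{lem:gauss}(iii) the lower limit of the coverage is at least $1-\alpha$.

\emph{Case 2: $\lambda_n=O(h)$.} This occurs only under (ii). We may assume that
\begin{align*}
\k s\lambda_n\to\mu\in(0,\infty),\qquad h/s\to\rho,\qquad f_n'(t)/\lambda_n\to\nu\in[0,1].
\end{align*}
From $f_n(t-h_0)\le f_n(t)\le f_n(t+h_0)$ and (\ref{class}) we get
\begin{align*}
\tfrac12h_0|f_n''(t)|\le f_n'(t)+h_0\omega(h_0)=O(\lambda_n).
\end{align*}
Hence $s|f_n''(t)|=o(\lambda_n)$. Also $d_n=o(\lambda_n)$. By (\ref{class}) and (\ref{slope}), $\phi_n(u)\to\nu\mu u$ and $\phi_n^*(u)\to\mu u$ locally uniformly. By Lemma \ref{lem:limits}(ii), $T_n+\beta_n$ has the limit $Z_{\nu\mu,\rho}$, and $T_n^*+\beta_n^*$ has the conditional limit $Z_{\mu,\rho}$, which has no atoms.

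If $\nu=1$, as happens when $f_n'(t)/\delta_n\to\infty$, the coverage tends to $1-\alpha$. If $\nu<1$, then $\lambda_n=O(\delta_n)=o(h)$, so $\rho=0$. By Lemma \ref{lem:gauss}(iv), $Z_{\nu\mu,0}$ is distributed as $\nu^{1/3}Z_{\mu,0}$, and $Z_{\mu,0}$ is symmetric. Every interval with zero in its interior thus has at least as much probability under the first law as under the second. So the lower limit of the coverage is again at least $1-\alpha$.

In both cases the conditional limit law is continuous, so $\k$ times the length of $I_n^\delta$ is bounded away from zero and infinity in probability. Since the sequence $f_n$ was arbitrary, the lower limit of the infimum over $\mathcal F$ is at least $1-\alpha$. The function $f(x)=R(x-t)$ attains this value in the limit.
\end{proof}

\end{document}
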